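\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cd}{\circledast}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\begin{document}

\begin{center}{\large\bf
Multiple configurations and anyon Meixner-type orthogonal polynomials: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $\omega$ be the anyon L\'evy white noise on $\R^d$ determined by a probability measure $\nu$ on $\R$ and a number $q$ of modulus one. Bo\.zejko, Lytvynov and Rodionova identified the noncommutative $L^2$-space of $\omega$ with an extended anyon Fock space, computed the Jacobi field of $\omega$, and characterized the Meixner-type noises, for which $\omega(x)=\di_x^\dag+\lambda\di_x^\dag\di_x+\eta\di_x^\dag\di_x\di_x+\di_x$. We give a short, self-contained proof of these theorems. Both Hilbert spaces turn out to be the $L^2$-space over finite configurations with multiplicities. There an orthogonal polynomial is the sum of its kernel over all orderings of a configuration, each ordering being weighted by a power of $q$. The Meixner class is found by letting two points collide. We also settle the one case that their characterization leaves open, that of fermions with $\nu$ supported by two points. Contrary to their conjecture, the characterizing condition always holds in this case.}

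\section{The Meixner class in finite and infinite dimensions}

\subsection{Meixner's polynomials}

The orthogonal polynomials with a generating function of the form $u(z)\exp[x\Phi(z)]$ were classified by Meixner \cite{Meixner} in 1934. When the measure of orthogonality has mean zero and variance one, they are the solutions of
$$xP_n=P_{n+1}+\lambda nP_n+n\big(1+\eta(n-1)\big)P_{n-1},\qquad \lambda\in\R,\ \eta\ge0.$$
In terms of $\di^\dag P_n=P_{n+1}$ and $\di P_n=nP_{n-1}$, this says that
\begin{equation}\label{onedim}
x=\di^\dag+\lambda\di^\dag\di+\eta\di^\dag\di\di+\di .
\end{equation}
The measures that occur are the Gaussian, Poisson, gamma, Pascal and Meixner laws. They are infinitely divisible, and the Kolmogorov measure $\nu$ of each of them has the Jacobi coefficients
\begin{equation}\label{meixner}
a_k=\eta k(k+1)\quad(k\ge1),\qquad b_k=\lambda(k+1)\quad(k\ge0),
\end{equation}
which for $\eta=0$ means $\nu=\delta_\lambda$. See \cite{Chihara,Schoutens}.

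\subsection{The classical infinite dimensional theory}

Orthogonalizing the polynomials of a L\'evy white noise leads to a Hilbert space of kernels which is in general larger than the symmetric Fock space, because the values of a kernel on the diagonals contribute to its norm. This extended Fock space was found for the gamma noise in \cite{KSSU,KL}, and for the Meixner class in \cite{Ly1}. General L\'evy noises were treated in \cite{Ly2}, by means of the chaos decomposition of Nualart and Schoutens \cite{NS}. Berezansky, Lytvynov and Mierzejewski \cite{BLM} computed the corresponding Jacobi field. They showed that \eqref{meixner} is forced if the field preserves smooth kernels. For the free and monotone counterparts, see \cite{BL,LR}.

\subsection{The anyon case --- an introduction}

L\'evy white noises for anyon statistics were introduced in \cite{BLW}. Bo\.zejko, Lytvynov and Rodionova \cite{BLR} extended to them the results just described, including an analog of \eqref{onedim}. The aim of this paper is a simpler proof of all four theorems of \cite[Section~3]{BLR}, under the same hypotheses.

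The proof in \cite{BLR} works with symmetrized tensors. It checks a composition law for the phases attached to permutations, takes a chaos decomposition and a density theorem from \cite{BLW}, and computes scalar products by a double summation over set partitions and permutations. We describe everything by functions of a multiple configuration $\xi=k_1\delta_{y_1}+\dots+k_l\delta_{y_l}$ instead. The point is that the anyon symmetry is governed, on the diagonals too, by a single phase $\varphi(\bx)$, which counts inversions among the last occurrences of the entries of $\bx=(x_1,\dots,x_n)$. The orthogonal polynomial with kernel $f$ then becomes the function
$$Tf(\xi)=\sum_{\delta_{x_1}+\dots+\delta_{x_n}=\xi}\varphi(\bx)f(\bx).$$
The composition law is no longer needed, and the norm of $Tf$ is read off at once. The density of the polynomials is a by-product, since $T$ is visibly onto. The characterization of the Meixner class requires only one test function. We use no result of \cite{BLR} or \cite{BLW}.

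Several ingredients are borrowed. The description of a Fock space by functions of finite sets is Guichardet's \cite{Guichardet}, and the removal of statistics by an order-dependent phase goes back to Jordan and Wigner \cite{JW} and Girardeau \cite{Girardeau}. The expansion in the orthogonal polynomials of $\nu$ comes from \cite{NS,Ly2,BLW}. For bosons, the extended Fock space was split according to multiplicities in \cite{BM,Ly2}, and related birth-and-death operators appear in \cite{FJW}. Our splitting of the field into four parts, and the formula for $Tf$, are those of \cite[Section~4]{BLR} in new coordinates. The idea of recovering the diagonal values of a continuous kernel from nearby values is that of \cite{BLM,BLR}.

Section~\ref{sec2} contains the definitions, Section~\ref{sec3} the statements, and Section~\ref{sec4} the proofs. Proposition~\ref{prop}, which disproves the conjecture in \cite[Remark~3.6]{BLR}, is an addition on which nothing else depends. Numbers of statements in \cite{BLR} refer to the arXiv version.

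\section{L\'evy white noise for anyon statistics}\label{sec2}

\subsection{The anyon Fock space}

Let $X=\R^d$, ordered lexicographically. Fix $q\in\mathbb C$ with $|q|=1$, and put $Q(x,y)=q$ for $x<y$ and $Q(x,y)=\bar q$ for $x>y$. We write $C_0(X^n)$ and $B_0(X^n)$ for the complex functions with compact support that are continuous, respectively bounded and measurable.

Let $\nu$ be a probability measure on $\R$ such that the polynomials form a dense subspace of $L^2(\nu)$, and let $N\le\infty$ be the number of points in its support. Let $p_0,p_1,\dots$ be its monic orthogonal polynomials, with $p_{-1}=0$ and $p_k=0$ for $k\ge N$. Then, in $L^2(\nu)$,
\begin{equation}\label{rec}
sp_k=p_{k+1}+b_kp_k+a_kp_{k-1},\qquad c_k:=\|p_{k-1}\|^2=a_1\dotsm a_{k-1},
\end{equation}
see \cite{Chihara}. Here $a_k>0$ for $1\le k<N$ and $a_k=0$ for $k\ge N$, so $c_k>0$ exactly when $k\le N$. The numbers $b_k$ with $k\ge N$ may be chosen freely.

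Put $\mathcal G=L^2(X\times\R,dx\,\nu(ds))$ and write $z_i=(x_i,s_i)$. The anyon Fock space $\mathcal F^Q(\mathcal G)$ \cite{LM,GM,BLW} consists of the sequences $F=(F^{(l)})_{l\ge0}$, $F^{(l)}\in\mathcal G^{\otimes l}$, such that
\begin{equation}\label{exchange}
F^{(l)}(\dots,z_i,z_{i+1},\dots)=Q(x_i,x_{i+1})F^{(l)}(\dots,z_{i+1},z_i,\dots)\quad\text{a.e.}
\end{equation}
and $\|F\|^2:=\sum_l l!\,\|F^{(l)}\|^2<\infty$. Its vacuum is $\Omega=(1,0,0,\dots)$.

\subsection{The white noise and its orthogonal polynomials}

Let $\mathscr D\subset\mathcal F^Q(\mathcal G)$ consist of the finite sequences in which every $F^{(l)}$ is a polynomial in $s_1,\dots,s_l$ with coefficients in $L^2(X^l)$. For $h\in C_0(X)$, the white noise $\la\omega,h\ra:\mathscr D\to\mathscr D$ is the sum of a creation, a neutral and an annihilation operator:
\begin{align}
(\la\omega,h\ra F)^{(l)}(z_1,\dots,z_l)
&=\frac1l\sum_{i=1}^l\Big(\prod_{j<i}Q(x_j,x_i)\Big)h(x_i)F^{(l-1)}(z_1,\dots,\widehat{z_i},\dots,z_l)\notag\\
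&\quad+\sum_{i=1}^lh(x_i)s_i\,F^{(l)}(z_1,\dots,z_l)\notag\\
&\quad+(l+1)\int h(y)F^{(l+1)}\big((y,s),z_1,\dots,z_l\big)\,dy\,\nu(ds).\label{field}
\end{align}
A hat marks an omitted entry, and for $l=0$ only the last term is present.

Let $\mathscr P$ be the unital algebra generated by these operators, with the state $\tau(p)=(p\Omega,\Omega)$. The map $p\mapsto p\Omega$ identifies $L^2(\tau)$ with the closure of $\mathscr P\Omega$, and left multiplication by $\la\omega,h\ra$ with the operator \eqref{field}. Let $\mathscr{MP}_n$ be the closed span of the monomials $\la\omega,h_1\ra\dotsm\la\omega,h_m\ra\Omega$ with $m\le n$, and let $\mathscr{OP}_n=\mathscr{MP}_n\ominus\mathscr{MP}_{n-1}$. The orthogonal polynomial $\la P_n(\omega),h_1\otimes\dots\otimes h_n\ra$ is the projection of $\la\omega,h_1\ra\dotsm\la\omega,h_n\ra\Omega$ onto $\mathscr{OP}_n$.

One extends $\la P_n(\omega),f\ra$ to all $f\in C_0(X^n)$ by linearity and by continuity under uniform convergence with supports in a fixed compact set. That this is possible will be seen in subsec.~\ref{pf1}. (In \cite{BLR} the monomials are extended first and projected afterwards, which gives the same result.) The span of the constants and all these polynomials is denoted by $\mathscr{OCP}$.

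\section{Main results}\label{sec3}

\subsection{The extended anyon Fock space}

We regard $\bx=(x_1,\dots,x_n)\in X^n$ as a word with letters from $X$. Its equal letters define a partition $\theta=\{\theta_1,\dots,\theta_l\}$ of $\{1,\dots,n\}$. The words with a given $\theta$ are parametrized by their distinct letters $y_1,\dots,y_l$. The measure $m_\nu^{(n)}$ on $X^n$ is defined on this set of words as
\begin{equation}\label{mn}
\frac{n!}{|\theta_1|!\dotsm|\theta_l|!}\,c_{|\theta_1|}\dotsm c_{|\theta_l|}\,dy_1\dotsm dy_l .
\end{equation}

For $\pi\in\mathfrak S_n$ put $\pi\bx=(x_{\pi^{-1}(1)},\dots,x_{\pi^{-1}(n)})$. Say that a letter $y$ \emph{precedes} a letter $y'$ in $\bx$ if the last occurrence of $y$ is to the left of the last occurrence of $y'$. Let $Q_\pi(\bx)$ be the product of $Q(y,y')$ over all pairs of distinct letters such that $y$ precedes $y'$ in $\bx$ but $y'$ precedes $y$ in $\pi\bx$. (This is the definition of \cite{BLR}, where the blocks of $\theta$ are ordered by their maxima.) A function $f$ on $X^n$ is \emph{$Q$-symmetric} if $f(\bx)=Q_\pi(\bx)f(\pi\bx)$ for all $\pi$ and $\bx$. We set
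$$(\Sym f)(\bx)=\frac1{n!}\sum_{\pi\in\mathfrak S_n}Q_\pi(\bx)f(\pi\bx).$$
Let $\mathbf F_n$ be the subspace of $Q$-symmetric functions in $L^2(m_\nu^{(n)})$, with $\mathbf F_0=\mathbb C$. The extended anyon Fock space is $\mathbf F=\bigoplus_{n\ge0}\mathbf F_n$. The functions vanishing on the diagonals form the usual anyon Fock space over $L^2(X)$, which is all of $\mathbf F$ exactly when $N=1$.

\begin{theorem}[{\cite[Proposition 3.1, Theorem 3.2, Corollary 3.3]{BLR}}]\label{th1}
The operator $\Sym$ is the orthogonal projection of $L^2(m_\nu^{(n)})$ onto $\mathbf F_n$. For $f,g\in C_0(X^n)$,
$$\big(\la P_n(\omega),f\ra,\la P_n(\omega),g\ra\big)_{L^2(\tau)}=(\Sym f,\Sym g)_{\mathbf F_n},$$
and $\la P_n(\omega),f\ra\mapsto\Sym f$ extends to a unitary operator $U:L^2(\tau)\to\mathbf F$.
\end{theorem}

\subsection{The Jacobi field}

Let $\mathbf J(h)=U\la\omega,h\ra U^{-1}$. Denote by $\gamma_i$ the number of times that $x_i$ occurs in $\bx$. For $i\le j$, let $\bx^{ij}$ be the word $\bx$ with a copy of $x_j$ inserted just before $x_i$. For $f\in B_0(X^n)$ define
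\begin{align*}
(\mathscr J^0(h)f)(\bx)&=\sum_{i=1}^n\frac{b_{\gamma_i-1}}{\gamma_i}\,h(x_i)f(\bx),&&\bx\in X^n,\\
(\mathscr J_1^-(h)f)(\bx)&=\sum_{1\le i\le j\le n-1}\frac{2a_{\gamma_j}}{\gamma_j(\gamma_j+1)}\,h(x_j)f(\bx^{ij}),&&\bx\in X^{n-1}.
\end{align*}

\begin{theorem}[{\cite[Theorem 3.4]{BLR}}]\label{th2}
For $h\in C_0(X)$, the operator $\mathbf J(h)$ preserves the span of the spaces $\Sym B_0(X^n)$. On this span, $\mathbf J(h)=\mathbf J^+(h)+\mathbf J^0(h)+\mathbf J_1^-(h)+\mathbf J_2^-(h)$, where for $f\in B_0(X^n)$
\begin{align*}
\mathbf J^+(h)\Sym f&=\Sym(h\otimes f),\\
\mathbf J^0(h)\Sym f&=\Sym\mathscr J^0(h)f,\\
\mathbf J_1^-(h)\Sym f&=\Sym\mathscr J_1^-(h)f,\\
\mathbf J_2^-(h)\Sym f&=n\int_Xh(y)(\Sym f)(y,\cdot)\,dy.
\end{align*}
\end{theorem}

\subsection{The characterization of the Meixner class}

Identify $\mathscr{OCP}$ with its image under $U$, which is the span of the spaces $\Sym C_0(X^n)$. The condition studied in \cite{BLR} is the following.
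\begin{enumerate}
\item[(C)] $\mathscr{OCP}$ is invariant under $\mathbf J^0(h)$ and $\mathbf J_1^-(h)$ for all real $h\in C_0(X)$.
\end{enumerate}
We write $f_1\cd\dots\cd f_n=\Sym(f_1\otimes\dots\otimes f_n)$; see Remark~\ref{assoc}.

\begin{theorem}[{\cite[Theorem 3.5]{BLR}}]\label{th3}
Let $(q,N)\ne(-1,2)$. Then {\rm(C)} is equivalent to the existence of $\lambda\in\R$ and $\eta\ge0$ for which \eqref{meixner} holds. In that case, for $h,f_1,\dots,f_n\in C_0(X)$,
\begin{align}
\mathbf J(h)f_1\cd\dots\cd f_n&=h\cd f_1\cd\dots\cd f_n+\lambda\sum_{i}f_1\cd\dots\cd(hf_i)\cd\dots\cd f_n\notag\\
&\quad+2\eta\sum_{i<j}f_1\cd\dots\cd\widehat{f_i}\cd\dots\cd(hf_if_j)\cd\dots\cd f_n\notag\\
&\quad+n\int_Xh(y)(f_1\cd\dots\cd f_n)(y,\cdot)\,dy,\label{product}
\end{align}
where $hf_if_j$ takes the place of $f_j$.
\end{theorem}

It was conjectured in \cite[Remark 3.6]{BLR} that (C) never holds in the excluded case. The opposite is true, so the exclusion cannot be dropped.

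\begin{proposition}\label{prop}
If $q=-1$ and $N=2$, then {\rm(C)} holds.
\end{proposition}

\subsection{The Meixner-type white noise}

For $f\in\Sym B_0(X^n)$ put $\di_xf=nf(x,\cdot)$. For a family of functions $g_x$, the integral $\int dx\,h(x)\di_x^\dag g_x$ means $\Sym\big(h(x_1)g_{x_1}(x_2,x_3,\dots)\big)$. Thus
\begin{align*}
\int dx\,h(x)\di_x^\dag\di_xf&=n\Sym\big(h(x_1)f(x_1,\dots,x_n)\big),\\
\int dx\,h(x)\di_x^\dag\di_x\di_xf&=n(n-1)\Sym\big(h(x_1)f(x_1,x_1,x_2,\dots,x_{n-1})\big).
\end{align*}

\begin{theorem}[{\cite[Theorem 3.8]{BLR}}]\label{th4}
If \eqref{meixner} holds, then $\mathbf J^0(h)=\lambda\int dx\,h(x)\di_x^\dag\di_x$ and $\mathbf J_1^-(h)=\eta\int dx\,h(x)\di_x^\dag\di_x\di_x$ for all $h\in C_0(X)$. Hence
$$\mathbf J(h)=\int_Xdx\,h(x)\big(\di_x^\dag+\lambda\di_x^\dag\di_x+\eta\di_x^\dag\di_x\di_x+\di_x\big).$$
\end{theorem}

\section{Proofs}\label{sec4}

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

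Let $\Gamma$ be the set of multiple configurations
$$\xi=k_1\delta_{y_1}+\dots+k_l\delta_{y_l},\qquad l\ge0,\quad y_1<\dots<y_l,\quad k_i\ge1.$$
We put $|\xi|=k_1+\dots+k_l$ and write $\xi_y$ for the multiplicity of $y$. A sum over $y\in\xi$ runs over the distinct points $y_1,\dots,y_l$. Let $\rho$ be the measure on $\Gamma$ which equals $c_{k_1}\dotsm c_{k_l}\,dy_1\dotsm dy_l$ on the component with multiplicities $(k_1,\dots,k_l)$, and which gives mass one to the empty configuration. Let $\mathbb F_n\subset L^2(\rho)$ consist of the functions supported by $\{|\xi|=n\}$. Finally, put
$$\varepsilon(y,\xi)=\begin{cases}q^{\#\{i:\,y_i<y\}},&y\notin\xi,\\1,&y\in\xi.\end{cases}$$
We show in two lemmas that $\mathcal F^Q(\mathcal G)$ and $\mathbf F$ are both equal to $L^2(\rho)$.

\begin{lemma}\label{lem1}
The expansion
\begin{multline}\label{expand}
l!\,F^{(l)}(y_1,s_1,\dots,y_l,s_l)\\=\sum_{k_1,\dots,k_l\ge1}u(k_1\delta_{y_1}+\dots+k_l\delta_{y_l})\,p_{k_1-1}(s_1)\dotsm p_{k_l-1}(s_l),\quad y_1<\dots<y_l,
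\end{multline}
defines a unitary operator $F\mapsto u$ from $\mathcal F^Q(\mathcal G)$ onto $L^2(\rho)$. It maps $\mathscr D$ onto the span of the spaces $\mathbb F_n$, and it turns $\la\omega,h\ra$ into the sum of the operators
\begin{align*}
A^+(h)u(\xi)&=\sum_{y\in\xi}h(y)\,\varepsilon(y,\xi-\delta_y)\,u(\xi-\delta_y),\\
A^0(h)u(\xi)&=\sum_{y\in\xi}h(y)\,b_{\xi_y-1}\,u(\xi),\\
A_1^-(h)u(\xi)&=\sum_{y\in\xi}h(y)\,a_{\xi_y}\,u(\xi+\delta_y),\\
A_2^-(h)u(\xi)&=\int_Xh(y)\,\overline{\varepsilon(y,\xi)}\,u(\xi+\delta_y)\,dy.
\end{align*}
\end{lemma}

\begin{proof}
Condition \eqref{exchange} says that the value of $F^{(l)}$ at $(z_1,\dots,z_l)$ is $\bar q^{\,r}$ times its value at the increasing rearrangement, where $r$ is the number of inversions of $(x_1,\dots,x_l)$. So the restriction of $F^{(l)}$ to the chamber $y_1<\dots<y_l$ is arbitrary and determines $F^{(l)}$. Moreover, $l!\,\|F^{(l)}\|^2$ is the integral of $|l!\,F^{(l)}|^2$ over the chamber. Parseval's identity now gives the unitarity, and the claim about $\mathscr D$ is clear.

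Multiply \eqref{field} by $l!$, restrict it to the chamber and compare coefficients. The $i$-th summand of the first term has the phase $q^{i-1}$ and does not depend on $s_i$. These summands give the terms of $A^+(h)$ with $\xi_y=1$. By \eqref{rec},
$$s\sum_{k\ge1}u_kp_{k-1}=\sum_{k\ge1}(u_{k-1}+b_{k-1}u_k+a_ku_{k+1})p_{k-1},\qquad u_0:=0.$$
Hence the second term gives the remaining terms of $A^+(h)$, together with $A^0(h)$ and $A_1^-(h)$. In the third term, the integral in $s$ selects the coefficient of $p_0$, and moving $y$ to its place among the $y_i$ produces the factor $\overline{\varepsilon(y,\xi)}$. This gives $A_2^-(h)$.
\end{proof}

For a word $\bx\in X^n$ put $[\bx]=\delta_{x_1}+\dots+\delta_{x_n}$. The \emph{fibre} $\{\bx:[\bx]=\xi\}$ over a configuration $\xi$ consists of $M(\xi)=|\xi|!/(k_1!\dotsm k_l!)$ words. Define
$$\varphi(\bx)=q^{\#\{(y,y'):\ y>y'\text{ and }y\text{ precedes }y'\text{ in }\bx\}},\qquad
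Tf(\xi)=\sum_{[\bx]=\xi}\varphi(\bx)f(\bx).$$
For $f$ on $X^n$, it is understood that $Tf(\xi)=0$ unless $|\xi|=n$. A letter put in front of a word either changes no last occurrence, or is new and precedes all the others. Therefore
\begin{equation}\label{prepend}
\varphi(y,\bx)=\varepsilon(y,[\bx])\,\varphi(\bx).
\end{equation}
Sorting the words of a fibre by their first letter, we get
\begin{equation}\label{create}
T(h\otimes f)=A^+(h)Tf.
\end{equation}

\begin{lemma}\label{lem2}
A function $f$ on $X^n$ is $Q$-symmetric if and only if $\varphi f$ is constant on fibres. The operator $\Sym$ is the orthogonal projection of $L^2(m_\nu^{(n)})$ onto $\mathbf F_n$. Furthermore, $T\Sym=T$, and $T:\mathbf F_n\to\mathbb F_n$ is unitary.
\end{lemma}

\begin{proof}
Let $y$ precede $y'$ in $\bx$. Reversing this relation multiplies $\varphi$ by $q$ if $y<y'$ and by $\bar q$ if $y>y'$, that is, by $Q(y,y')$. Hence
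$$Q_\pi(\bx)=\varphi(\pi\bx)/\varphi(\bx).$$
This proves the first claim. It also shows that $\varphi\Sym f$ is the mean of $\varphi f$ over each fibre, so $T\Sym f=Tf$. Next,
\begin{equation}\label{fibre}
\int_{X^n}|f|^2\,dm_\nu^{(n)}=\int_{|\xi|=n}M(\xi)\sum_{[\bx]=\xi}|\varphi(\bx)f(\bx)|^2\,\rho(d\xi).
\end{equation}
Indeed, a word in a fibre amounts to a partition $\theta$ and an assignment of the points $y_1<\dots<y_l$ to its blocks, and the density in \eqref{mn} is $M(\xi)c_{k_1}\dotsm c_{k_l}$. Taking the mean is an orthogonal projection on each fibre, so $\Sym$ is the orthogonal projection onto $\mathbf F_n$.

For $f\in\mathbf F_n$ we have
\begin{equation}\label{inverse}
Tf([\bx])=M([\bx])\,\varphi(\bx)f(\bx),
\end{equation}
and \eqref{fibre} becomes $\|f\|^2=\|Tf\|^2$. Given any $u\in\mathbb F_n$ in place of $Tf$, equation \eqref{inverse} can be solved for $f\in\mathbf F_n$. So $T$ is onto.
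\end{proof}

From now on we identify $\mathcal F^Q(\mathcal G)$ with $L^2(\rho)$. The operator $A^+(h)$ raises $|\xi|$ by one, and the other three parts of the field do not raise it. By \eqref{create},
\begin{equation}\label{top}
\la\omega,h_1\ra\dotsm\la\omega,h_n\ra\Omega\in T(h_1\otimes\dots\otimes h_n)+(\mathbb F_0\oplus\dots\oplus\mathbb F_{n-1}).
\end{equation}
The Borel measure $m_\nu^{(n)}$ is finite on compact sets, so the products $h_1\otimes\dots\otimes h_n$ span a dense subspace of $L^2(m_\nu^{(n)})$. By Lemma~\ref{lem2}, their images under $T$ span a dense subspace of $\mathbb F_n$. Induction on $n$ in \eqref{top} now gives $\mathscr{MP}_n=\mathbb F_0\oplus\dots\oplus\mathbb F_n$. Hence $L^2(\tau)=L^2(\rho)$, $\mathscr{OP}_n=\mathbb F_n$, and
$$\la P_n(\omega),f\ra=Tf .$$
This holds for products $f$ by \eqref{top}, and it extends to $C_0(X^n)$ because $T$ is a contraction on $L^2(m_\nu^{(n)})$. The theorem follows from Lemma~\ref{lem2}, with $U$ the inverse of $T:\mathbf F\to L^2(\rho)$. \qed

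\subsection{Proof of Theorem \ref{th2}}

Let $\mathbf J^+,\mathbf J^0,\mathbf J_1^-,\mathbf J_2^-$ be the images under $U$ of the four operators in Lemma~\ref{lem1}. Since $UTf=\Sym f$, the formula for $\mathbf J^+(h)$ is \eqref{create}.

The operator $\mathscr J^0(h)$ multiplies $f(\bx)$ by $\sum_{y\in\xi}h(y)b_{\xi_y-1}$, where $\xi=[\bx]$. This factor is constant on fibres, so $T\mathscr J^0(h)f=A^0(h)Tf$.

The letter inserted in $\bx^{ij}$ is not a last occurrence, so
\begin{equation}\label{insert}
\varphi(\bx^{ij})=\varphi(\bx).
\end{equation}
Let $y\in\xi$ and $k=\xi_y$. A word $\bz$ with $[\bz]=\xi+\delta_y$ equals $\bx^{ij}$ for exactly $k(k+1)/2$ triples $(\bx,i,j)$ with $[\bx]=\xi$, one for each pair of places $i<j+1$ occupied by $y$ in $\bz$. Hence
$$T\mathscr J_1^-(h)f(\xi)=\sum_{y\in\xi}h(y)\,a_{\xi_y}\sum_{[\bz]=\xi+\delta_y}\varphi(\bz)f(\bz)=A_1^-(h)Tf(\xi).$$

Finally, let $f$ be $Q$-symmetric, and let $\bx\in X^{n-1}$ and $\xi=[\bx]$. For $y\notin\xi$ we have $M(\xi+\delta_y)=nM(\xi)$. So \eqref{inverse} and \eqref{prepend} give
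$$A_2^-(h)Tf(\xi)=M(\xi)\varphi(\bx)\cdot n\int_Xh(y)f(y,\bx)\,dy.$$
By \eqref{inverse} again, this is the formula for $\mathbf J_2^-(h)$. All four formulas yield bounded $Q$-symmetric functions with compact support. \qed

\begin{remark}\label{assoc}
Put $f\cd g=\Sym(f\otimes g)$. By \eqref{create}, $h\cd\Sym f=\Sym(h\otimes f)$, so our notation $f_1\cd\dots\cd f_n$ means the product bracketed from the right. It is also the expression used in \cite[subsec.~4.5]{BLR}. The bracketing matters when $q\ne1$ and $N\ge2$, although $\cd$ is said in \cite{BLR} to be associative. Indeed, let $h,g\in C_0(X)$ have disjoint supports, and let $y<y'$ lie in the supports of $h$ and $g$ respectively. At $\delta_y+2\delta_{y'}$, the functions $T(h\cd(g\cd g))$ and $T((h\cd g)\cd g)$ equal $h(y)g(y')^2$ and $\frac{1+\bar q}2h(y)g(y')^2$. We do not use associativity.
\end{remark}

\subsection{Proof of Theorem \ref{th3}}

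Under \eqref{meixner}, the fractions in $\mathscr J^0(h)$ and $\mathscr J_1^-(h)$ are the constants $\lambda$ and $2\eta$. So these operators preserve continuity, and Theorem~\ref{th2} gives both (C) and \eqref{product}.

Conversely, assume (C). If $N=1$, then \eqref{meixner} holds with $\eta=0$, so let $N\ge2$. Let $j,k\ge1$, $n=j+k$ and $x<y$. In the fibre over $j\delta_x+k\delta_y$, the phase $\varphi$ is $1$ on the words ending in $y$ and $q$ on the words ending in $x$. Its sum over the fibre is therefore
$$\kappa_{j,k}=\binom{n-1}{j}+q\binom{n-1}{k}=\frac{(n-1)!}{j!\,k!}\,(k+qj).$$
Consequently, for $g\in C_0(X^n)$ and $x,y\to0$ with $x<y$,
\begin{equation}\label{collide}
Tg(n\delta_x)\to g(0,\dots,0),\qquad Tg(j\delta_x+k\delta_y)\to\kappa_{j,k}\,g(0,\dots,0).
\end{equation}

Take a real $h\in C_0(X)$ that equals $1$ near $0$. For $x<y$ near $0$, the formulas of Lemma~\ref{lem1} give the following constant values:
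$$\begin{array}{l|c|c}
\qquad u&u(n\delta_x)&u(j\delta_x+k\delta_y)\\\hline
A^0(h)\,Th^{\otimes n}&b_{n-1}&(b_{j-1}+b_{k-1})\kappa_{j,k}\\
A_1^-(h)\,Th^{\otimes(n+1)}&a_n&a_j\kappa_{j+1,k}+a_k\kappa_{j,k+1}
\end{array}$$
By (C), each of these two functions $u$ agrees $\rho$-a.e.\ with $Tg$ for some $g\in C_0(X^n)$. Let $n\le N$. Then $c_j,c_k,c_n>0$, so on both components of $\Gamma$ in the table the agreement holds Lebesgue-a.e. Passing to the limit \eqref{collide} outside the exceptional sets, we find that the last column is $\kappa_{j,k}$ times the middle one. With $a_k=k(k+1)\eta_k$, this reads
\begin{gather}
(k+qj)(b_{j+k-1}-b_{j-1}-b_{k-1})=0,\label{B}\\
(j+k+1)(k+qj)\,\eta_{j+k}=j(k+qj+q)\,\eta_j+k(k+qj+1)\,\eta_k\label{A}
\end{gather}
for all $j,k\ge1$ with $j+k\le N$.

Suppose that $N<\infty$. Then $\eta_N=0$, and \eqref{A} with $j=1$, $k=N-1$ gives
$$0=(k+2q)\eta_1+k(k+q+1)\eta_k,\qquad\text{where }\eta_1,\eta_k>0.$$
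For $k\ge2$ the right hand side has a positive real part. For $k=1$ it equals $3(1+q)\eta_1$, which vanishes only in the excluded case. Hence $N=\infty$.

The sequences $b_k=(k+1)b_0$ and $\eta_k=\eta_1$ solve \eqref{B} and \eqref{A} with $j=1$. These equations determine $b_k$ and $\eta_{k+1}$ from the earlier terms whenever $k+q\ne0$. This proves \eqref{meixner} for $q\ne-1$. For $q=-1$, it remains to show that $b_1=2b_0$ and $\eta_2=\eta_1$. The pairs $(j,k)=(1,2),(1,3),(1,4),(2,3)$ give
$$\begin{array}{llll}
b_2=b_0+b_1,&b_3=b_0+b_2,&b_4=b_0+b_3,&b_4=b_1+b_2,\\
\eta_3=\eta_2,&10\eta_4=\eta_1+9\eta_3,&9\eta_5=\eta_1+8\eta_4,&\eta_5=\eta_3.
\end{array}$$
The first line yields $2b_0+b_2=b_1+b_2$, and the second yields $45\eta_2=9\eta_1+36\eta_2$. \qed

\subsection{Proof of Theorem \ref{th4}}

Let $f$ be $Q$-symmetric, so that $g=\varphi f$ is symmetric in the ordinary sense. By \eqref{insert},
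$$\varphi(\bx)h(x_i)f(\bx)=h(x_i)g(\bx),\qquad\varphi(\bx)h(x_j)f(\bx^{ij})=h(x_j)g(x_j,\bx).$$
The sums of these expressions over a fibre do not depend on $i$ and $j$. So the $n$ terms of $\mathscr J^0(h)f$ have the same image under $\Sym$, and so do the $n(n-1)/2$ terms of $\mathscr J_1^-(h)f$. The terms with $i=j=1$ are $\lambda h(x_1)f(\bx)$ and $2\eta h(x_1)f(x_1,\bx)$. Now apply Theorem~\ref{th2}. \qed

\subsection{Proof of Proposition \ref{prop}}

Here $\mathcal F^Q(\mathcal G)$ is the antisymmetric Fock space, and $p_0,p_1$ form a basis of $L^2(\nu)$. Let $\mathscr E$ consist of those $F\in\mathscr D$ for which each $F^{(l)}$, expanded in products of $p_0$ and $p_1$, has coefficients in $C_0(X^l)$. The operators $A^0(h)$ and $A_1^-(h)$ have the form $\sum_ih(x_i)R_i$, where $R_i$ is a fixed $2\times2$ matrix acting in the variable $s_i$. They therefore preserve $\mathscr E$, and it suffices to prove that $\mathscr{OCP}=\mathscr E$.

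Let $f\in C_0(X^n)$. For $y_1<\dots<y_l$,
$$Tf(k_1\delta_{y_1}+\dots+k_l\delta_{y_l})=\sum_w\varphi(w)f(y_{w_1},\dots,y_{w_n}),$$
where $w$ runs over the words in the alphabet $1<\dots<l$ in which $i$ occurs $k_i$ times. The right hand side defines a function in $C_0(X^l)$. Interchanging $(y_i,k_i)$ and $(y_{i+1},k_{i+1})$ changes its sign, because interchanging the letters $i$ and $i+1$ changes the sign of $\varphi(w)$. So these functions are the coefficients in \eqref{expand} on all of $X^l$, and $Tf\in\mathscr E$.

For the converse, let $\psi_i(h)$ be exterior multiplication by $h\otimes p_i$, and let $D(h)=\sum_ih(x_i)R_i$ with $Rp_0=p_1$ and $Rp_1=0$. Then $A^+(h)=\psi_0(h)+D(h)$. The operators $D(h)$ annihilate $\Omega$, commute with each other and with all $\psi_1(g)$, and satisfy $[D(h),\psi_0(g)]=\psi_1(hg)$. Hence
$$A^+(h)A^+(g)=\psi_0(h)\psi_0(g)+\big\{\psi_1(hg)+\psi_0(h)D(g)+\psi_0(g)D(h)+D(h)D(g)\big\}.$$
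The first term is antisymmetric in $h,g$, and the term in braces is symmetric. Let $K$ be an open ball, let $\chi\in C_0(X)$ equal $1$ on $K$, and let $g$ be supported in $K$. Every $D(h)$ annihilates the vectors $G=\psi_1(g_1)\dotsm\psi_1(g_t)\Omega$, so
\begin{gather*}
\psi_0(h)\psi_0(g)=\tfrac12\big(A^+(h)A^+(g)-A^+(g)A^+(h)\big),\qquad\psi_0(h)G=A^+(h)G,\\
\psi_1(g)G=\tfrac12\big(A^+(g)A^+(\chi)+A^+(\chi)A^+(g)\big)G.
\end{gather*}

For $H\in C_0(X^{r+t})$ supported in $K^{r+t}$, define $LH\in C_0(X^{r+2t})$ as follows. Start from
$$H(x_1,\dots,x_r,x_{r+1},x_{r+3},\dots,x_{r+2t-1})\,\chi(x_{r+2})\chi(x_{r+4})\dotsm\chi(x_{r+2t}).$$
Antisymmetrize it in each pair $(x_{2i-1},x_{2i})$ with $2i\le r$, and symmetrize it in each pair $(x_{r+2i-1},x_{r+2i})$ with $1\le i\le t$. If $H=h_1\otimes\dots\otimes h_r\otimes g_1\otimes\dots\otimes g_t$ with factors supported in $K$, the three identities above and \eqref{create} give
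$$TLH=\psi_0(h_1)\dotsm\psi_0(h_r)\psi_1(g_1)\dotsm\psi_1(g_t)\Omega.$$
In other words, $TLH$ is the antisymmetrization of $H\otimes p_0^{\otimes r}\otimes p_1^{\otimes t}$. By uniform approximation with sums of products, this is true for every $H$ supported in $K^{r+t}$. As $K$, $r$ and $t$ vary, these antisymmetrizations span $\mathscr E$. Thus $\mathscr E\subset\mathscr{OCP}$. \qed

\end{document}
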